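\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\tm}{\tau_{\rm m}}
\newcommand{\tb}{\bar\tau}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\bu}{\mathbf u}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Memory, Wash-out and the Largest Asymmetry\\ in Resonant Leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In resonant leptogenesis the CP asymmetry depends on the history of the system. We determine how long this memory can last and how much asymmetry it can produce. From the density-matrix equations for $N$ quasi-degenerate heavy neutrinos we obtain an exact equation for the lepton asymmetries, whose CP-violating source is the wash-out matrix acting on a bounded memory kernel. The memory time is at most the mean heavy-neutrino lifetime times the largest zero of the Laguerre polynomial $L_N$. For one lepton flavour, the ratio of CP asymmetry to wash-out obeys a similar bound with $L_{N/2}$. Both bounds are optimal for even $N$. With thermally averaged decays and inverse decays, we prove that the final asymmetry is at most a constant times $1/K$, where $K$ is the Hubble time over the mean lifetime. The constant is independent of the mass splittings and Yukawa couplings, so neither an approximate lepton number nor a flavour hierarchy evades the bound. For one flavour and even $N$ we find the exact coefficient at large $K$.
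\end{abstract}

\section{Introduction}

Leptogenesis \cite{fy} can work far below the scale of grand unification if the right-handed (RH) neutrinos have nearly equal masses \cite{resonant}. The CP asymmetry then builds up over a time comparable to their lifetimes. De Simone and Riotto \cite{dsr} used the closed time-path formalism to show that it becomes a function of time, and computed it for two RH neutrinos at the lowest loop order. They suggested that memory could slow down relaxation and so increase the baryon asymmetry, and left the size of the effect open.

The oscillations and the damping of the RH neutrinos have since been resummed \cite{ctp}, and the standard description is now a set of density-matrix equations \cite{gl,kst}. For two RH neutrinos these give an effective late-time CP asymmetry \cite{iso,ggk}. Garbrecht, Gautier and Klari\'c \cite{ggk} studied when it may be used and noticed that the largest asymmetries take the longest to develop. Racker \cite{racker} wrote the source, for two scalars in a static universe, as an integral over the past of lepton-number-violating probabilities. This is the closest precursor of the kernels used below.

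The final asymmetry also depends on the wash-out. Blanchet, Hambye and Josse-Michaux \cite{bhj} found that interference can reduce it by many orders of magnitude when lepton number is nearly conserved. The CP asymmetry is reduced in the same limit \cite{dp}, and Agashe {\it et al.} \cite{agashe} estimated in inverse and linear seesaw models that the two reductions largely compensate. The allowed couplings have been mapped by numerical scans for two and three RH neutrinos \cite{kst,dgk}, and by analytic approximations for two light ones \cite{hern}. We know of no general inequality between the resonant source and the wash-out, nor of a proof that the compensation must occur.

In this paper we supply both. Let $\tb$ be the mean lifetime of the $N$ RH neutrinos and $x_N$ the largest zero of the Laguerre polynomial $L_N$. For arbitrary Yukawa couplings, and any ratio of mass splittings to widths, we will establish three results.
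\begin{enumerate}
\item The mean duration of every memory kernel is at most $x_N\tb$, Eq.~(\ref{memory}). For even $N$ the constant cannot be lowered.
\item The time-dependent CP asymmetry is the wash-out matrix times a bounded kernel, Eq.~(\ref{factor}). For one flavour the ratio of the integrated asymmetry to the wash-out is at most $x_{N/2}\tb/2$, Eq.~(\ref{ratio}). This is again optimal for even $N$.
\item The final asymmetry is at most a constant times $\tb$ in Hubble units, Eq.~(\ref{main}). For one flavour and even $N$ its maximum is asymptotically given by Eq.~(\ref{sharp}). All the memory in the source and in the wash-out is kept.
\end{enumerate}
These are exact statements about the kinetic equations, which we take from the literature.

Section~\ref{formalism} recalls those equations and fixes the notation. In Section~\ref{general} we eliminate the RH neutrinos. Sections~\ref{duration} and \ref{cp} bound the memory time and the CP asymmetry, and Section~\ref{final} treats the final asymmetry. We conclude in Section~\ref{concl}.

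\section{The kinetic equations for quasi-degenerate right-handed neutrinos}
\label{formalism}

We consider $N$ RH neutrinos with real symmetric mass matrix $M+\delta M$, where $M$ is a number and $\delta M\ll M$. They have Yukawa couplings $\lambda_{I\alpha}$ to $F$ lepton flavours. There are $2F$ decay channels, labelled by $a,b$. The channel $\alpha$ is $\ell_\alpha H$ and $\bar\alpha$ is its CP conjugate. To each we assign a vector in $\mathbb C^N$, and we define
\begin{equation}
(g_\alpha)_I=\sqrt{\frac{M}{16\pi}}\,\lambda_{I\alpha},\qquad g_{\bar\alpha}=g_\alpha^*,\qquad
\Gamma=\sum_a g_ag_a^\dagger,\qquad \cH=\delta M-\frac i2\Gamma .
\end{equation}

As in \cite{dsr}, we keep decays and inverse decays and assume kinetic equilibrium and small occupation numbers. Let $\rho$ be the matrix of RH neutrino abundances, $n$ the equilibrium abundance of one species and $q_\alpha$ the abundance of $L_\alpha-B/3$, all per unit entropy. Set $\xi_\alpha=(\mu_{\ell_\alpha}+\mu_H)/T$. We always extend flavour vectors to the conjugate channels by $\xi_{\bar\alpha}=-\xi_\alpha$. The kinetic equations are
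\begin{align}
\rho'&=-i(\cH\rho-\rho\cH^\dagger)+n\sum_a(1+\xi_a)\,g_ag_a^\dagger ,\label{rho}\\
q_\alpha'&=J_\alpha-J_{\bar\alpha},\qquad J_a=g_a^\dagger\rho\,g_a-n(1+\xi_a)|g_a|^2,\qquad q=\chi\xi .\label{q}
\end{align}
This is the momentum-averaged form, with vacuum decay amplitudes, of Eqs.~(21) of \cite{kst}. The constant, symmetric, positive-definite matrix $\chi$ accounts for spectator processes. Corrections of relative order $\delta M/M$ and $\Gamma/M$, such as the vertex diagram, are neglected. So are coherences among the doublets \cite{lp}, and we do not add the separate mixing source of \cite{dev}. Initially $q=0$ and $\rho=\nin\mathbf 1$ with $0\le\nin\le n(0)$, which covers both vanishing and thermal abundances.

Rates are measured in units of $H_M$, the Hubble rate at $T=M$. A prime is a derivative with respect to the thermally averaged proper time $s$. With $z=M/T$ and the Bessel functions $\cK_{1,2}$, in the radiation era we have
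\begin{equation}
s=\int_0^z z\,\frac{\cK_1}{\cK_2}\,dz,\qquad n=\frac{n(0)}2z^2\cK_2,\qquad
\frac{n'}{n}=-\frac1z,\qquad \int_0^\infty n\,ds=\frac{3\pi}{4}\,n(0).
\label{cosmo}
\end{equation}

We write the eigenvalues of $\cH$, with multiplicity, as $\omega_j-i\gamma_j/2$. We assume that no state is stable, so that $\gamma_j>0$, and define
\begin{equation}
\tb=\frac1N\sum_{j=1}^N\frac1{\gamma_j},\qquad K=\frac1\tb .
\end{equation}
For well-separated levels $K$ is the harmonic mean of the usual decay parameters. It does not become small when an approximate lepton number suppresses the wash-out. For a pseudo-Dirac pair, for instance, it is the common width over $H_M$.

\section{The lepton asymmetry with memory: generalities}
\label{general}

Let $U(\tau)=e^{-i\cH\tau}$. An RH neutrino produced from channel $b$ decays into channel $a$ after a time $\tau$ with amplitude $A_{ab}(\tau)=g_a^\dagger U(\tau)g_b$. We introduce the corresponding probability, its tail, its weight and its mean duration,
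\begin{equation}
P_{ab}=|A_{ab}|^2,\qquad S_{ab}(\tau)=\int_\tau^\infty P_{ab},\qquad w_{ab}=S_{ab}(0),\qquad
w_{ab}\tau_{ab}=\int_0^\infty\tau P_{ab}\,d\tau=\int_0^\infty S_{ab}.
\end{equation}
They satisfy
\begin{equation}
P_{ab}=P_{\bar b\bar a},\qquad \sum_bw_{ab}=\sum_bw_{ba}=|g_a|^2,\qquad \sum_{a,b}w_{ab}\tau_{ab}=N .
\label{rules}
\end{equation}
The first relation is CPT invariance and follows from $\cH^T=\cH$. The second is unitarity and follows by integrating $(UU^\dagger)'=-U\Gamma U^\dagger$ and $(U^\dagger U)'=-U^\dagger\Gamma U$. For the third, an integration by parts gives $\int\tau\Tr(\Gamma U\Gamma U^\dagger)=\int\Tr(U^\dagger\Gamma U)=N$.

Write $(f*y)(s)=\int_0^sf(\tau)y(s-\tau)\,d\tau$ and $\tilde n=n-\nin$. The solution of Eq.~(\ref{rho}) is
\[
\rho=\nin\mathbf 1+\sum_b(Ug_bg_b^\dagger U^\dagger)*(\tilde n+n\xi_b).
\]
We insert it in Eq.~(\ref{q}) and use (\ref{rules}). With $c_{ab}=w_{ab}+w_{ba}$ this gives
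\begin{equation}
q_\alpha'=\sum_b\left[(P_{\alpha b}-P_{b\alpha})*\tilde n+(P_{\alpha b}+P_{b\alpha})*(n\xi_b)-c_{\alpha b}\,n\xi_\alpha\right].
\end{equation}
Since $P_{ab}*y=w_{ab}y-(S_{ab}*y)'$, we arrive at a closed equation for the lepton asymmetries,
\begin{equation}
\left[\chi\xi+\Theta*(n\xi)\right]'=-C\,n\xi-(E*\tilde n)',
\label{qbe}
\end{equation}
where
\begin{equation}
(C\xi)_\alpha=\sum_bc_{\alpha b}(\xi_\alpha-\xi_b),\quad
(\Theta\xi)_\alpha=\sum_b(S_{\alpha b}+S_{b\alpha})\xi_b,\quad
E_\alpha=\sum_b(S_{\alpha b}-S_{b\alpha}).
\end{equation}

The wash-out matrix $C$ is symmetric, with $\xi\cdot C\xi=\frac14\sum_{ab}c_{ab}(\xi_a-\xi_b)^2\geq0$. The term $\Theta*(n\xi)$ is the lepton number temporarily stored in the RH neutrinos. The kernel $E$ is the time-dependent CP asymmetry. Indeed,
\[
E_\alpha=g_\alpha^\dagger UU^\dagger g_\alpha-g_{\bar\alpha}^\dagger UU^\dagger g_{\bar\alpha}
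\]
is the net rate of lepton emission a time $\tau$ after one RH neutrino of each species has been prepared. Its integral $\epsilon_\alpha=\int_0^\infty E_\alpha$ is the CP asymmetry summed over the $N$ species.

For one flavour we call the channels $\pm$. Eq.~(\ref{rules}) gives $w_{+-}=w_{-+}\equiv w$, so that
\begin{equation}
C=4w,\qquad \epsilon=w\,(\tau_{+-}-\tau_{-+}).
\label{one}
\end{equation}
The two $\Delta L=2$ processes are equally probable, and the CP asymmetry arises entirely because one takes longer than the other. The $\tau_{ab}$ are frequency-averaged Wigner--Smith delays \cite{ws}. A similar link between delays and slowly driven currents is known in mesoscopic conductors \cite{btp}.

\section{The duration of the memory}
\label{duration}

Because $\cH$ need not be normal, $\tau_{ab}$ can exceed every lifetime $1/\gamma_j$. We now find by how much.

For a function $f$ on $\tau>0$ let $\hat f(\omega)=\int_0^\infty e^{i\omega\tau}f\,d\tau$. We denote by $\langle\cdot\rangle_f$ the normalized average with weight $|f(\tau)|^2$ or $|\hat f(\omega)|^2$, as appropriate. For $\nu\ge1/2$ define
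\begin{equation}
x_\nu=\sup_f\left[\nu\Big\langle\frac1{\omega^2+1/4}\Big\rangle_f-\langle\tau\rangle_f\right].
\label{xdef}
\end{equation}
Up to a sign, this is the quadratic form of the Benjamin--Ono scattering operator with a Lorentzian potential, whose relation to Laguerre polynomials was found in \cite{kas}. We give a short derivation of what we need.

The orthonormal functions $l_k=L_k(\tau)e^{-\tau/2}$, $k\ge0$, span a dense set among the $f$ with $\int(1+\tau)|f|^2<\infty$. Their transforms are $\hat l_k=B^k/(\frac12-i\omega)$, where $B=(\omega-i/2)/(\omega+i/2)$, and we have $1/(\omega^2+1/4)=2-B-B^*$. By the Laguerre recurrence, multiplication by $\tau$ is tridiagonal in this basis, with diagonal entries $2k+1$ and neighbouring entries $-(k+1)$. The form in (\ref{xdef}) is therefore the symmetric tridiagonal matrix
\begin{equation}
\mathcal J_{kk}=2\nu-2k-1,\qquad \mathcal J_{k,k+1}=k+1-\nu .
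\end{equation}
For integer $\nu$ it splits into two blocks. The block $k\geq\nu$ is minus the matrix of $\tau$ and is negative. The block $k<\nu$, read in reverse order, is the leading $\nu\times\nu$ block of the matrix of $\tau$, whose eigenvalues are the zeros of $L_\nu$. Thus $x_\nu$ is the largest zero of $L_\nu$, and the supremum is attained in the span of $l_0,\dots,l_{\nu-1}$. In particular
\[
x_1=1,\qquad x_2=2+\sqrt2,\qquad x_3\simeq6.29,
\]
and $x_\nu/4\nu\to1$ at large integer $\nu$ \cite{szego}.

For any $\nu$ and any positive numbers $r_k$, the inequality $2|f_kf_{k+1}|\le r_k|f_k|^2+|f_{k+1}|^2/r_k$ gives
\[
x_\nu\le\sup_k\left(\mathcal J_{kk}+|\mathcal J_{k,k+1}|\,r_k+|\mathcal J_{k-1,k}|/r_{k-1}\right),
\]
where the last term is absent for $k=0$. The choice $r_k=1$ yields $x_\nu\le4\nu$. The choice $r=(0.244,\,0.145,\,0.44,\,1,\,1,\dots)$ yields $x_{3/2}\le2.122$.

Now let $\mathcal L_j(\omega)=\gamma_j/[(\omega-\omega_j)^2+\gamma_j^2/4]$. Shifting and rescaling the frequency in (\ref{xdef}) gives $\nu\langle\mathcal L_j\rangle_f-\langle\tau\rangle_f\le x_\nu/\gamma_j$ for every $f$. Averaging over $j$, we find
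\begin{equation}
\frac\nu N\Big\langle\sum_j\mathcal L_j\Big\rangle_f-\langle\tau\rangle_f\le x_\nu\tb .
\label{avg}
\end{equation}

Any matrix element $f$ of $U(\tau)$ has $\hat f=p/D$, where $D=\det(\omega-\cH)$ and $p$ is a polynomial of degree less than $N$. Let $p^*$ be the polynomial with conjugate coefficients, and let $f^\sharp$ have transform $p^*/D$. It also vanishes for $\tau<0$, and $|\hat f^\sharp|=|\hat f|$ on the real axis. We have $\langle\tau\rangle_f=\langle\partial_\omega\arg\hat f\rangle_f$ and $-2\,\partial_\omega\arg D=\sum_j\mathcal L_j$. The phases of $p$ and $p^*$ are opposite, so
\[
\langle\tau\rangle_f+\langle\tau\rangle_{f^\sharp}=\Big\langle\sum_j\mathcal L_j\Big\rangle_{f^\sharp}.
\]
Applying (\ref{avg}) to $f^\sharp$, first with $\nu=N$ and then with $\nu=N/2$, we obtain
\begin{equation}
\langle\tau\rangle_f\le x_N\tb,\qquad \langle\tau\rangle_f-\langle\tau\rangle_{f^\sharp}\le2x_{N/2}\tb .
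\label{two}
\end{equation}
The first inequality bounds the memory of every process:
\begin{equation}
\boxed{\ \tau_{ab}\le\tm\equiv x_N\tb\ }
\label{memory}
\end{equation}

The tails are controlled as well. The function $A_{ab}(\tau+\sigma)$ is also a matrix element of $U(\tau)$, so $\int_\sigma^\infty S_{ab}\le\tm S_{ab}(\sigma)$. It follows that
\begin{equation}
\int_\sigma^\infty S_{ab}\le w_{ab}\tau_{ab}\,e^{-\sigma/\tm},\qquad S_{ab}(\sigma)\le w_{ab}\,e^{1-\sigma/\tm}.
\label{tails}
\end{equation}
The first estimate is the integral of this differential inequality. The second is trivial for $\sigma<\tm$, and otherwise follows from $\tm S_{ab}(\sigma)\le\int_{\sigma-\tm}^\infty S_{ab}$.

For one flavour, $\mathcal S_{ab}=\delta_{ab}-\hat A_{ab}=\delta_{ab}-ig_a^\dagger(\omega-\cH)^{-1}g_b$ is a unitary $2\times2$ matrix. Its determinant is $\det(\omega-\cH^\dagger)/D=D^*/D$. Unitarity requires $\mathcal S_{-+}=-\mathcal S_{+-}^*\det\mathcal S$, which says that $A_{-+}=-A_{+-}^\sharp$. The second inequality in (\ref{two}), applied to both amplitudes, then gives
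\begin{equation}
|\tau_{+-}-\tau_{-+}|\le2x_{N/2}\tb .
\label{odd}
\end{equation}

We finally show that (\ref{memory}) and (\ref{odd}) are optimal in the seesaw model for $N=2m$, already with one flavour. Let $\bu=(1,\dots,1)^T\in\mathbb R^m$ and $h_{kl}=-\frac i2\operatorname{sgn}(k-l)$. For a complex symmetric $m\times m$ matrix $\mu$, a complex number $d$ and a small real $\delta$, take
\begin{equation}
\delta M=\begin{pmatrix}h&\delta\,\mu\\ \delta\,\mu^*&h^*\end{pmatrix},\qquad
g_+=\begin{pmatrix}\bu\\ \delta\,d^*\bu\end{pmatrix},\qquad
g_-=\begin{pmatrix}\delta\,d\,\bu\\ \bu\end{pmatrix}.
\label{family}
\end{equation}
The conjugation $(v_1,v_2)\mapsto(v_2^*,v_1^*)$ commutes with $\delta M$ and exchanges $g_\pm$. In an orthonormal basis of its fixed vectors, $\delta M$ is real symmetric and $g_-=g_+^*$, as required. Lepton number is conserved at $\delta=0$.

The matrix $h_0=h-\frac i2\bu\bu^T$ is triangular with diagonal $-i/2$. All eigenvalues of $\cH$ therefore tend to $-i/2$ as $\delta\to0$. With $r(\omega)=(\omega-h_0^T)^{-1}\bu$, first-order perturbation theory gives
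\begin{equation}
g_+^\dagger(\omega-\cH)^{-1}g_-=\delta\left[2d\,\bu^Tr+r^T(\mu-id\,\bu\bu^T)\,r\right]+O(\delta^2).
\label{first}
\end{equation}
The components of $r$ are linearly independent. Indeed, if $\bu^Te^{-ih_0\tau}v\equiv0$, the norm of $e^{-ih_0\tau}v$ is conserved and also tends to zero, so $v=0$. They thus span all $p/(\omega+i/2)^m$ with $\deg p<m$. As $\mu$ varies, the second term in (\ref{first}) gives every $p/(\omega+i/2)^N$ with $\deg p\le N-2$. The first term supplies the degree $N-1$, since $\bu^Tr\sim m/\omega$.

The limit $f$ of $A_{+-}/\delta$ can therefore be any combination of $l_0,\dots,l_{N-1}$. The convergence holds under a common decaying exponential, so the moments converge too. If $f^\sharp$ is chosen as the maximizer of (\ref{xdef}) for $\nu=N$, or for $\nu=N/2$, the corresponding inequality in (\ref{two}) becomes an equality as $\delta\to0$.

\section{The CP asymmetry and the wash-out}
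\label{cp}

For one flavour, Eqs.~(\ref{one}) and (\ref{odd}) give at once
\begin{equation}
\boxed{\ |\epsilon|\le\tfrac12\,x_{N/2}\,\tb\,C\ }
\label{ratio}
\end{equation}
The coefficient $x_{N/2}/2$ is $1/2$ for $N=2$, at most $1.061$ for $N=3$, and $1+1/\sqrt2$ for $N=4$. It is optimal for every even $N$.

For several flavours we regard the channels as the nodes of an electrical network. Whenever $c_{ab}>0$, we join $a$ and $b$ by a link with conductance $c_{ab}$ and a battery
\[
V_{ab}(\tau)=\frac{S_{ab}(\tau)-S_{ba}(\tau)}{c_{ab}}=-V_{ba}(\tau)=-V_{\bar a\bar b}(\tau).
\]
By (\ref{memory}) and (\ref{tails}), $|V_{ab}|\le e^{1-\tau/\tm}$ and $|\int_0^\infty V_{ab}|\le\tm$. Kirchhoff's equations
\begin{equation}
\sum_bc_{ab}\,(\eta_a-\eta_b-V_{ab})=0
\label{kirch}
\end{equation}
characterize the minima of $\sum c_{ab}(\eta_a-\eta_b-V_{ab})^2$. They have exactly one solution whose sum vanishes on each connected component. It is linear in $V$, and uniqueness implies $\eta_{\bar a}=-\eta_a$.

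Within a component, consider the gap between two consecutive values of $\eta$, and sum (\ref{kirch}) over the nodes above it. Links among those nodes cancel. Some link crossing the gap must then have $\eta_a-\eta_b\le V_{ab}$, so the gap is at most $\max|V|$. A self-conjugate component has at most $2F$ nodes, with values symmetric about zero. Any other component has at most $F$ nodes, with values summing to zero. In both cases $|\eta_a|\le(F-\frac12)\max|V|$.

We apply this estimate to $V(\tau)$ and to its integral. With $\bar\eta=\int_0^\infty\eta$, the result is
\begin{equation}
\boxed{\ \begin{aligned}
E(\tau)&=C\,\eta(\tau),&\qquad|\eta_\alpha(\tau)|&\le(F-\tfrac12)\,e^{1-\tau/\tm},\\
\epsilon&=C\,\bar\eta,&\qquad|\bar\eta_\alpha|&\le(F-\tfrac12)\,x_N\tb .
\end{aligned}\ }
\label{factor}
\end{equation}
The quantum Boltzmann equation (\ref{qbe}) becomes
\begin{equation}
\left[\chi\xi+\Theta*(n\xi)\right]'=-C\left[n\xi+(\eta*\tilde n)'\right].
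\label{qbe2}
\end{equation}
Any combination of flavours that is protected from wash-out is thus sourced weakly in the same proportion. When $n$ varies slowly, source and wash-out balance at $\xi=\bar\eta/z$.

As an illustration, and to compare with earlier work, take $N=2$. Write
\[
g_\alpha g_\alpha^\dagger=\tfrac12|g_\alpha|^2(1+\mathbf b_\alpha\cdot\boldsymbol\sigma+y_\alpha\sigma_y),\qquad
\bar\Gamma=\sum_\alpha|g_\alpha|^2,\qquad \delta M=\tfrac12X\bar\Gamma\sigma_z ,
\]
where $\mathbf b_\alpha$ lies in the $xz$ plane and $\mathbf b_\alpha^2+y_\alpha^2=1$. Let $\mathbf b$ and $\beta\geq b^2$ be the averages of $\mathbf b_\alpha$ and $\mathbf b_\alpha^2$ with weights $|g_\alpha|^2/\bar\Gamma$.

If $C$ is invertible, $\bar\eta$ is the value of $n\xi$ that makes $\rho-n=r_0+\mathbf r\cdot\boldsymbol\sigma$ and $q$ stationary under the constant drive $-n'=1$. Eqs.~(\ref{rho}) and (\ref{q}) then read
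\[
r_0+\mathbf b\cdot\mathbf r=1/\bar\Gamma,\quad r_x+b_xr_0=-Xr_y,\quad r_z+b_zr_0=0,\quad Xr_x=\beta r_y,\quad\bar\eta_\alpha=y_\alpha r_y ,
\]
with solution
\begin{equation}
\bar\eta_\alpha=-\frac{y_\alpha}{\bar\Gamma}\,\frac{Xb_x}{(1-b_z^2)X^2+(1-b^2)\beta}.
\label{N2}
\end{equation}
Set $(u-iv)^2=(X-ib_z)^2-b_x^2$ with $u,v$ real. The widths are $\bar\Gamma(1\pm v)$, and $X^2b_x^2=(b^2+u^2)(b^2-v^2)$. Hence $|Xb_x|\geq b^2-v^2$, and the denominator of the last fraction in (\ref{N2}) is at least
\[
X^2b_x^2+(1-b^2)(X^2+b^2)\ \ge\ |Xb_x|\left[b^2-v^2+2(1-b^2)\right]\ \ge\ |Xb_x|(1-v^2).
\]
For two RH neutrinos and any number of flavours, (\ref{factor}) thus improves to
\begin{equation}
|\bar\eta_\alpha|\le\tb .
\end{equation}
This is optimal for $F\geq2$. It is approached by a weakly coupled flavour with $y_\alpha=1$ when $b_z=0$ and $X=b_x\to1$.

For one flavour, let $\varphi$ be the relative phase of the two Yukawa couplings. Setting $\xi=0$ amounts to replacing $\beta$ by $1$ in the equations for $r_0$ and $\mathbf r$. This gives $|\epsilon|=|2\bar\Gamma yr_y|=|X\sin2\varphi|/(X^2+\sin^2\varphi)$, the function found in \cite{ggk}. At the lowest order in the widths, with $\Delta M=X\bar\Gamma$,
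\[
|E(\tau)|=\Gamma_{11}\Gamma_{22}\,|\sin2\varphi|\,\frac{2\sin^2(\Delta M\tau/2)}{|\Delta M|},
\]
which has the time dependence of the leading term of the asymmetry in \cite{dsr}.

The bound on the source survives thermal corrections. In the full Eqs.~(21) of \cite{kst}, each momentum $k$ and helicity has its own Hermitian Hamiltonian and its own rank-one matrices $g_ag_a^\dagger$. The proofs of (\ref{memory}) and (\ref{odd}) used nothing more. The two helicities have complex conjugate Hamiltonians and exchanged channels, so $P_{ab}=P_{\bar b\bar a}$ holds after summing over them. With the coefficients frozen at a given temperature, the wash-out and the quasi-static source define a network with
\[
c_{ab}=\sum_{\rm hel}\int_kf_k(1-f_k)(w_{ab}+w_{ba}),\qquad
c_{ab}V_{ab}=-\sum_{\rm hel}\int_k\dot f_k\,(w_{ab}\tau_{ab}-w_{ba}\tau_{ba}).
\]
Here we use physical time, and $f_k$ is the Fermi distribution at energy $E_k$. Since $-\dot f_k=f_k(1-f_k)\,zHM/E_k$, with $H$ the Hubble rate, source and wash-out balance at chemical potentials obeying
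\begin{equation}
|\xi_\alpha|\le(F-\tfrac12)\,x_N\,zH\,\sup_k\frac{M\tb_k}{E_k},
\label{thermal}
\end{equation}
where $\tb_k$ is the mean lifetime of the mode $k$ in the plasma. For $F=1$ one may replace $x_N$ by $x_{N/2}$.

\section{The final lepton asymmetry}
\label{final}

A quasi-static balance does not determine the final asymmetry. It fails at early times and at freeze-out, and a weakly washed-out flavour never reaches it. We therefore return to the exact Eq.~(\ref{qbe2}) and prove that, for every $K>0$,
\begin{equation}
\boxed{\ |q(\infty)|\le\frac cK\ }
\label{main}
\end{equation}
Here and below, $c$ stands for constants that depend only on $N$, $F$, $\chi$ and $n(0)$. They do not depend on $\delta M$ or on the Yukawa couplings.

Define
\[
\Lambda=\eta*\tilde n,\qquad Q=\chi\xi+\Theta*(n\xi),\qquad\Phi=\Lambda+\int_0^sn\xi ,
\]
so that (\ref{qbe2}) integrates to $Q=-C\Phi$. Note that $\Lambda'=\tilde n(0)\eta+\eta*n'$. Writing $\|\cdot\|_1$ for the $L^1$ norm on $s>0$, Eqs.~(\ref{rules}), (\ref{tails}) and (\ref{factor}) give
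\begin{equation}
\int_\sigma^\infty|\Theta|\le c\,e^{-\sigma/\tm},\qquad\|\Lambda'\|_1\le c\,\tm,\qquad\|C\Lambda'\|_1\le c\,\|E\|_1\le c .
\label{est}
\end{equation}

We first observe that the wash-out with memory is dissipative. Let $\cW y=Cy+(\Theta*y)'$, that is,
\[
(\cW y)_a=\sum_b\left[c_{ab}y_a-(P_{ab}+P_{ba})*y_b\right].
\]
The kernel $P_{ab}+P_{ba}$ is non-negative and has integral $c_{ab}$. By Young's inequality,
\[
\int_0^sy_a\,[(P_{ab}+P_{ba})*y_b]\le\tfrac12c_{ab}\int_0^s(y_a^2+y_b^2).
\]
Therefore, for all $s$,
\begin{equation}
\int_0^sy\cdot\cW y\ge0,\qquad\int_0^sn\,y\cdot\cW y\ge0 .
\label{passive}
\end{equation}
The second inequality follows from the first by integrating by parts, since $n'\le0$.

Eq.~(\ref{qbe2}) and its integral can be written as
\[
\chi\xi'+\cW(n\xi)=-C\Lambda',\qquad\chi\Phi'+n\,\cW\Phi=\chi\Lambda'+n\,\Theta*\Lambda' .
\]
We multiply the first by $n\xi$ and the second by $\Phi$, and integrate. Using (\ref{passive}) and $n'\le0$, we get
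\[
\tfrac12n\,\xi\cdot\chi\xi\le\int_0^sn|\xi|\,|C\Lambda'|,\qquad
\tfrac12\Phi\cdot\chi\Phi\le\int_0^s|\Phi|\,|\chi\Lambda'+n\,\Theta*\Lambda'| .
\]
Taking suprema over finite intervals and using (\ref{est}), we conclude that at all times
\begin{equation}
|n\xi|\le c,\qquad|\Phi|\le c\,\tm .
\label{apriori}
\end{equation}

Since $Q=-C\Phi$, this would prove (\ref{main}) if $C$ were bounded. To treat arbitrary $C$, we pass to a flavour basis in which $\chi=1$ and $C$ is diagonal, and use the maximum norm. The change of basis consists of $\chi^{\pm1/2}$ and a rotation, so it only alters the constants. Solving component by component shows that
\begin{equation}
y'=-Cn\,(y+R)+R_1,\quad y(0)=0\qquad\Longrightarrow\qquad|y(s)|\le\sup_{[0,s]}|R|+\|R_1\|_1 ,
\label{relax}
\end{equation}
whatever the size of $C$. Take $y=Q$, $R=-\Theta*(n\xi)$ and $R_1=-C\Lambda'$. This gives $|Q|\le c$ and hence $|\xi|\le c$. Then $Q'$ is integrable and $\Theta*(n\xi)\to0$, so $q(\infty)=Q(\infty)$ exists. It also proves (\ref{main}) for $\tm>1/2$. From now on $\tm\le1/2$.

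Fix $s_1\ge1$, independently of the couplings, such that $z(s_1/2)\ge1$ and $n(s_1)\|\Theta\|_1\le1/4$. For $s\ge s_1$, split the convolution $\eta*n'$ at $\tau=s/2$. For $\tau<s/2$, Eq.~(\ref{cosmo}) gives $|n'(s-\tau)|\le n(s)e^\tau/z(s/2)$. The remaining part, and the term $\tilde n(0)\eta(s)$, are at most $c\,e^{-s/2\tm}\le c\,\tm e^{-s/2}$. Thus
\begin{equation}
\frac{|\Lambda'(s)|}{n(s)}\le c\,\tm\left[\frac1{z(s/2)}+\frac{e^{-s/2}}{n(s)}\right].
\label{drive}
\end{equation}
The bracket is bounded for $s\geq s_1$ and tends to zero at infinity, because $n'/n\to0$.

Let $\zeta(s)$ vanish for $s\le s_1$, rise linearly to $1$ at $s_1+1$, and equal $1$ afterwards. Using $Q=-C\Phi$ in the term $\zeta'Q$, we find
\[
(\zeta Q)'=-Cn\,(\zeta Q+R),\qquad R=\frac{\zeta'\Phi+\zeta\Lambda'}{n}-\zeta\,\Theta*(n\xi).
\]
The fraction is at most $c\,\tm$ by (\ref{apriori}) and (\ref{drive}). Let $Z$ be the supremum of $|\zeta\xi|$ on a finite interval starting at $0$. Since $|\zeta(s)-\zeta(s-\tau)|\le\tau$, on that interval
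\[
|\zeta\,\Theta*(n\xi)|\le|\Theta*(n\zeta\xi)|+c\int_0^\infty\tau|\Theta|\,d\tau\le\tfrac14Z+c\,\tm .
\]
Now $\zeta\xi=\zeta Q-\zeta\,\Theta*(n\xi)$, so (\ref{relax}) gives $Z\le\frac12Z+c\,\tm$. Therefore
\begin{equation}
|\xi(s)|\le c/K\qquad\mbox{for all }s\ge s_1+1,
\label{late}
\end{equation}
which completes the proof of (\ref{main}).

For one flavour we can find the best constant at large $K$. Define
\begin{equation}
I(s)=\int_s^\infty\frac{n\,ds}{\chi+Nn},\qquad
G(\kappa)=\kappa\left[\int_0^\infty(-n')\,e^{-\kappa I}ds-\tilde n(0)\,e^{-\kappa I(0)}\right],\qquad
G_*=\sup_{\kappa>0}G(\kappa).
\end{equation}
We have $G(\kappa)>0$ for $\kappa>0$, since $I(s)<I(0)$ and $\tilde n(0)\le n(0)$. We claim that, for even $N$,
\begin{equation}
\boxed{\ \lim_{K\to\infty}K\,\sup|q(\infty)|=\tfrac12\,x_{N/2}\,G_*\ }
\label{sharp}
\end{equation}
where the supremum is over all mass splittings and Yukawa couplings with the given $K$. For odd $N$ the right-hand side bounds the upper limit.

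Consider any sequence of models with $K\to\infty$. Passing to a subsequence, we may assume that $C\to\kappa\in[0,\infty]$ and $K\bar\eta\to\eta_\infty$. By (\ref{ratio}), $|\eta_\infty|\le x_{N/2}/2$.

Suppose first that $\kappa=\infty$. We have $Q'=-(Cn/\chi)(Q+R)$ with $R=\chi\Lambda'/n-\Theta*(n\xi)$. For $s\geq2(s_1+1)$, splitting the convolution at $s/2$ and using (\ref{est}) and (\ref{late}) gives $K|\Theta*(n\xi)|\le c\,[n(s/2)+e^{-s/2}]$. Together with (\ref{drive}), this shows that $KR(s)\to0$ as $s\to\infty$, uniformly along the sequence. For any large $s_2$,
\[
K|q(\infty)|\le c\,\exp\Big(-\frac C\chi\int_{s_2}^\infty n\Big)+\sup_{s\ge s_2}K|R| .
\]
Taking the limit along the sequence, and then $s_2\to\infty$, gives $Kq(\infty)\to0$.

Suppose next that $\kappa$ is finite. The last sum rule in (\ref{rules}) gives
\[
\int_0^\infty\Theta=N-2w(\tau_{+-}+\tau_{-+})=N+O(C\tm)\to N .
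\]
Let $\psi=\int_0^sn\xi=\Phi-\Lambda$. By (\ref{est}) and (\ref{apriori}), $K\psi$ is uniformly bounded, so a further subsequence has a weak-$*$ limit $\Psi$ in $L^\infty$. The kernels $\Theta$ and $K\eta$ are bounded in $L^1$ and concentrate at $\tau=0$. Hence $\Theta*(K\psi)\to N\Psi$ weak-$*$, and $K\Lambda\to\eta_\infty\tilde n$ boundedly for $s>0$.

Multiplying $Q=-C\Phi$ by $n$ and integrating, we get
\[
\chi\psi+n\,\Theta*\psi+\int_0^s\left[-n'\,\Theta*\psi+Cn(\psi+\Lambda)\right]=0 .
\]
We multiply by $K$ and pass to the limit, which is allowed because $n$ and $n'$ are integrable. The limiting integral equation shows that $\Psi$ is absolutely continuous, that $\Psi(0)=0$, and that
\[
(\chi+Nn)\,\Psi'=-\kappa\,n\,(\Psi+\eta_\infty\tilde n).
\]
Solving this linear equation gives $-\kappa\,(\Psi+\eta_\infty\tilde n)(\infty)=\eta_\infty G(\kappa)$. By (\ref{late}), $K|\psi(\infty)-\psi(s)|\le c\int_s^\infty n$ at large $s$, so $K\psi(\infty)\to\Psi(\infty)$. Since $q(\infty)=-C\Phi(\infty)$, we obtain
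\begin{equation}
Kq(\infty)\to\eta_\infty\,G(\kappa).
\end{equation}
The two cases prove the upper bound in (\ref{sharp}) for every $N$.

To attain it for even $N$, take the family (\ref{family}) that saturates (\ref{odd}), with mean lifetime $\tb(\delta)\to1$. Rescale $\cH$ by $K\tb(\delta)$, so that its mean lifetime becomes $1/K$. Then $C=4K\tb(\delta)w(\delta)$, where $w(\delta)$ is continuous and asymptotic to a positive multiple of $\delta^2$. For any $\kappa>0$ we can therefore choose $\delta\sim K^{-1/2}$ so that $C=\kappa$, and then $\eta_\infty=x_{N/2}/2$. This proves (\ref{sharp}). It also shows that for even $N$ the power of $K$ in (\ref{main}) is optimal for every $F$, since the other flavours may be decoupled.

The constant $G_*$ has an elementary bound. Using $I$ as the integration variable,
\[
G(\kappa)\le\int_0^{I(0)}\kappa\,e^{-\kappa I}\;\frac{\chi+Nn}{z}\,dI .
\]
The first factor decreases with $I$ and has integral below $1$. The second increases with $I$ and has integral $n(0)$. Chebyshev's integral inequality and (\ref{cosmo}) give
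\begin{equation}
G_*\le\frac{n(0)}{I(0)}\le\frac4{3\pi}\left[\chi+Nn(0)\right].
\label{Gbound}
\end{equation}
For a thermal initial abundance the first bound is within a factor $e$ of the true value, because $G(\kappa)\ge\kappa\,n(0)e^{-\kappa I(0)}$.

For example, take $N=2$ without spectators. Then $\chi=2n(0)$, and $n(0)=45/(\pi^4g_*)$ with $g_*=106.75$. With the sphaleron factor $28/79$, Eqs.~(\ref{sharp}) and (\ref{Gbound}) give $|Y_B|\lesssim1.3\times10^{-3}/K$ at leading order in $1/K$. At this order the observed $Y_B\simeq8.7\times10^{-11}$ requires $K\lesssim1.5\times10^7$, however the masses and couplings are tuned.

\section{Conclusions}
\label{concl}

For quasi-degenerate RH neutrinos, the question raised in \cite{dsr} about the size of memory effects has a quantitative answer. Memory can outlast the mean lifetime by the factor $x_N$, which is $2+\sqrt2$ for a pair and about $4N$ for large even $N$, and by no more. The resonant CP asymmetry is a difference of memory times weighted by wash-out rates. For this reason a symmetry or a flavour hierarchy that removes the wash-out also removes the source, and the final asymmetry is bounded by a constant times the mean lifetime in Hubble units. Large Yukawa couplings remain possible if one RH neutrino is long-lived, since it then dominates $\tb$.

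Some questions remain. The exact coefficient (\ref{sharp}) is established for one flavour and even $N$, with no rate of convergence, and we have not evaluated the constant in (\ref{main}) for several flavours. With full thermal rates we have bounded the quasi-static chemical potentials, Eq.~(\ref{thermal}), but not the complete evolution. Extending Section~\ref{final} to rates whose matrix structure changes with temperature would bring leptogenesis from relativistic RH neutrinos within the same framework.

\end{document}
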